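# The Critical Probability of the Modified Riccati Equation and Exact Conditions for Mean-Square Stabilization over Lossy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how unreliable an actuation channel may be before a discrete-time linear plant can no longer be stabilized in mean square. For a memoryless channel and an arbitrary pair $(A,B)$, the optimal mean-square rate is obtained in closed form, as a maximum over the invariant subspaces of $A^{T}$. This yields the critical probability of the modified algebraic Riccati equation (MARE) for every input matrix, extending the classical formulas for rank-one and invertible $B$. It also yields the exact stabilization margin for a time-varying actuator gain. Next, the losses are allowed to follow a Markov chain on a Borel space that regenerates at each delivery. For single-input plants of any order, stabilizability is characterized by the positivity of a Pick-type matrix, together with elementary spectral conditions. The Gilbert–Elliott channel is a special case. Examples show that, under such losses, the moduli of the eigenvalues do not determine stabilizability.

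**Index Terms:** Borel space, Markov jump systems, mean-square stabilization, modified Riccati equation, packet loss.

## I. Introduction

Control inputs sent over a communication link may be attenuated or lost before they reach the plant. The basic model is the jump linear system

$$x(k+1)=Ax(k)+\gamma(k)Bu(k),\qquad x(0)=x_0, \tag{1}$$

where $A\in\mathbb R^{n\times n}$, $B\in\mathbb R^{n\times m}$, and $\gamma(k)$ is a random scalar gain. Suppose that packets are delivered independently with probability $\lambda$. Linear quadratic control of (1) then leads to the MARE

$$P=A^{T}PA+Q-\lambda A^{T}PB(R+B^{T}PB)^{-1}B^{T}PA. \tag{2}$$

Equations of this kind go back to Katayama [1] and to the uncertainty threshold principle [2]. They became central to networked control through [3]–[5].

For an unstable plant, (2) is solvable only when $\lambda$ exceeds a critical value $\lambda_c$. It is known [5] that

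$$1-\frac1{\rho(A)^2}\ \le\ \lambda_c\ \le\ 1-\frac1{\prod_{|a_i|>1}|a_i|^2}, \tag{3}$$

where the $a_i$ are the eigenvalues of $A$. The lower bound is attained for invertible $B$, and the upper bound for $B$ of rank one. For other input matrices, $\lambda_c$ is computed by bisection on a linear matrix inequality (LMI) [3], [5]. To the best of our knowledge, no general formula has been found.

The explicit multi-input results of [6] concern separate channels whose capacities can be allocated by the designer. Those of [7], [8] concern the optimal intermittent Kalman filter, whose threshold is in general different. For Gilbert–Elliott losses, stabilizability can be tested through LMIs or coupled Riccati equations [9], [10]. Explicit conditions appear to be confined to scalar plants and special structures [10], [11].

Xiao, Hou, Zhang, and Deng [12] study jump systems with a Borel-valued mode. They represent second moments by order-preserving operators and obtain Riccati solutions as monotone limits. They also prove that, under detectability, a positive semidefinite solution of a Lyapunov equation forces stability. Their Riccati theory takes stabilizability as a hypothesis. We use their stability criterion in Theorem 2, and a decreasing iteration like theirs in Theorem 4. We decide stabilizability by examining a monotone iteration when it diverges. Its normalized limit obstructs stabilization, and the structure of this obstruction can be identified exactly.

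The contributions are as follows.

- Theorem 1 gives the optimal mean-square rate of (1) for every $(A,B)$ and every independent, identically distributed (i.i.d.) gain with finite variance. The lower bound covers nonlinear and time-varying controllers, and constant feedback approaches it.
- Theorem 2 shows that $\lambda_c=1-M(A,B)^{-2}$, with $M(A,B)$ defined in (6). If the unstable eigenvalues are simple, then for almost every $B$,
$$\lambda_c=1-\min\Big\{\rho(A)^{-2},\ \prod_{|a_i|>1}|a_i|^{-2/m}\Big\}.$$
Theorem 3 shows that the same number $M(A,B)$ governs worst-case gain variations.
- Theorem 4 gives an explicit necessary and sufficient condition for single-input plants under regenerative Markov losses. Jordan blocks and eigenvalues on the unit circle are allowed.

Section II collects the tools. Section III treats memoryless channels, and Section IV applies the result to the MARE and to uncertain gains. Markov losses are studied in Section V. Sections VI and VII contain examples and conclusions.

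## II. Preliminaries, an Alternative for Monotone Maps, and Quotient Systems

### A. Preliminaries

*Notations:* $\mathbb S^{n+}$ is the cone of real symmetric positive semidefinite $n\times n$ matrices, and $\le$ is the order it induces. The symbols $\|\cdot\|$, $\rho(\cdot)$, $(\cdot)^{\dagger}$, and $(\cdot)^*$ denote the Euclidean or operator norm, the spectral radius, the Moore–Penrose inverse, and the conjugate transpose. Stabilizability of a *pair* $(A,B)$ has its usual deterministic meaning.

Let $\{\vartheta(k)\}_{k\ge0}$ be a Markov chain on a Borel space $\Theta$ with kernel $\mathbb G$. The gain $\gamma(k)$ is a fixed measurable function of $\vartheta(k)$. Put $\mathfrak F_k=\sigma(\vartheta(0),\dots,\vartheta(k))$, with $\mathfrak F_{-1}$ trivial. A control is *admissible* if each $u(k)$ is $\mathfrak F_{k-1}$-measurable. It may depend on $x_0$ in any way.

**Definition 1.** A number $\alpha>0$ is an *achievable rate* if there is $\beta$ such that, for every $x_0$, some admissible control gives
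$$\mathbf E\|x(k)\|^2\le\beta\alpha^k\|x_0\|^2\quad\text{for all }k.$$
System (1) is *mean-square stabilizable* if some $\alpha<1$ is achievable. A system without input that satisfies such a bound with $\alpha<1$ is *exponentially mean-square stable* (EMSS).

For $P\in\mathbb S^{n+}$, let $\Pi(P)=P-PB(B^{T}PB)^{\dagger}B^{T}P$ be the shorted matrix [13]. It satisfies

$$x^{T}\Pi(P)x=\min_u\,(x+Bu)^{T}P(x+Bu). \tag{4}$$

Hence $0\le\Pi(P)\le P$ and $\Pi(P)B=0$.

We call a map $\mathcal T:\mathbb S^{n+}\to\mathbb S^{n+}$ *regular* if it is monotone, positively homogeneous, and upper semicontinuous. The last property means that $P_h\to P$ implies $\limsup_h x^{T}\mathcal T(P_h)x\le x^{T}\mathcal T(P)x$ for every $x$. The map $\Pi$ is regular, because (4) is an infimum of monotone linear functions of $P$.

### B. A Stability Criterion and an Alternative

**Lemma 1** ([12, Theorem 3]). Suppose that $\mathbb G$ and the initial law have densities with respect to a $\sigma$-finite measure. Let $\bar A$, $C$, $H$ be bounded measurable matrix functions on $\Theta$ such that $x(k+1)=(\bar A+HC)(\vartheta(k))x(k)$ is EMSS, uniformly over such initial laws. If a bounded measurable $U\ge0$ satisfies
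$$U(\ell)-\bar A(\ell)^{T}\Big[\int_\Theta U(t)\,\mathbb G(\ell,dt)\Big]\bar A(\ell)=C(\ell)^{T}C(\ell)$$
almost everywhere, then $x(k+1)=\bar A(\vartheta(k))x(k)$ is EMSS.

The next lemma records what happens when a monotone iteration is started without knowing that it is bounded.

**Lemma 2.** For a regular map $\mathcal T$, at least one of the following holds:

(i) there is $P\ge I$ with $P=I+\mathcal T(P)$;

(ii) there is a nonzero $P\in\mathbb S^{n+}$ with $P\le\mathcal T(P)$.

*Proof.* Set $P_0=0$ and $P_{h+1}=I+\mathcal T(P_h)$. This sequence is nondecreasing.

If it is bounded, it converges to some $P\ge I$. For each $\varepsilon\in(0,1)$ and all large $h$, we have $(1-\varepsilon)P\le P_h\le P$. Thus $(1-\varepsilon)\mathcal T(P)\le\mathcal T(P_h)\le\mathcal T(P)$, and (i) follows.

Otherwise $t_h=\|P_h\|\to\infty$. Along a subsequence, $P_h/t_h\to P$ with $\|P\|=1$. Moreover,
$$P_h/t_h\le P_{h+1}/t_h=I/t_h+\mathcal T(P_h/t_h).$$
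Upper semicontinuity gives (ii). ∎

**Remark 1.** The link between bounded Riccati iterations and stabilizability is classical [14]. Normalizing a divergent orbit is a standard device of nonlinear Perron–Frobenius theory [15]. The matrix in (ii) may be singular, and its kernel will be the key to Theorem 1.

### C. Quotient Systems

Let $\mathbb V$ be the set of nonzero subspaces $V\subseteq\mathbb R^n$ with $A^{T}V\subseteq V$. For $V\in\mathbb V$, let the columns of $J$ be an orthonormal basis of $V$, and define

$$A_V=J^{T}AJ,\qquad B_V=J^{T}B,\qquad r(V)=\operatorname{rank}B_V. \tag{5}$$

Then $J^{T}A=A_VJ^{T}$, so $J^{T}x(k)$ obeys (1) with $(A_V,B_V)$ in place of $(A,B)$. Neither $\det A_V$ nor $r(V)$ depends on the basis. Put

$$M(A,B)=\max\Big(\{1\}\cup\big\{|\det A_V|^{1/r(V)}:\ V\in\mathbb V,\ r(V)\ge1\big\}\Big). \tag{6}$$

The maximum exists, since $\det A_V$ is a product of eigenvalues of $A$ and so takes finitely many values.

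## III. Memoryless Channels

In this section the $\vartheta(k)$ are i.i.d., and $\gamma(k)$ has finite positive variance and nonzero mean. Define
$$q=\frac{\operatorname{Var}\gamma(0)}{\mathbf E\gamma(0)^2}\in(0,1),\qquad \mathcal T(P)=A^{T}\big[qP+(1-q)\Pi(P)\big]A.$$
For packet losses, $q=1-\lambda$ is the loss probability. The map $\mathcal T$ is regular. We write $\mathcal T_V$ for the same map built from $(A_V,B_V)$.

**Lemma 3.** (i) For $P\in\mathbb S^{n+}$ and any admissible control,
$$\mathbf E\{x(k+1)^{T}Px(k+1)\mid\mathfrak F_{k-1}\}\ge x(k)^{T}\mathcal T(P)x(k).$$
Equality holds for $u(k)=K_Px(k)$, where
$$K_P=-\frac{\mathbf E\gamma(0)}{\mathbf E\gamma(0)^2}(B^{T}PB)^{\dagger}B^{T}PA.$$

(ii) For $V\in\mathbb V$ and $\bar P>0$, we have $\mathcal T(J\bar PJ^{T})=J\,\mathcal T_V(\bar P)J^{T}$ and

$$\det\mathcal T_V(\bar P)=(\det A_V)^2\,q^{r(V)}\det\bar P. \tag{7}$$

*Proof.* Completing the square gives
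$$\min_u\mathbf E\,(Ax+\gamma(0)Bu)^{T}P(Ax+\gamma(0)Bu)=x^{T}\mathcal T(P)x,$$
with minimizer $u=K_Px$. Since $\gamma(k)$ is independent of $\mathfrak F_{k-1}$, this proves (i). Together with $J^{T}A=A_VJ^{T}$, it also proves the first identity in (ii).

Let $\Omega$ be the orthogonal projection onto the range of $\bar P^{1/2}B_V$. Then
$$\mathcal T_V(\bar P)=A_V^{T}\bar P^{1/2}\big[I-(1-q)\Omega\big]\bar P^{1/2}A_V.$$
The bracket has the eigenvalue $q$ with multiplicity $r(V)$, and its other eigenvalues equal one. This gives (7). ∎

**Lemma 4.** Suppose that $\alpha>0$, $P\in\mathbb S^{n+}$ is nonzero, and $\alpha P\le\mathcal T(P)$. Then $V=\operatorname{range}P$ belongs to $\mathbb V$, and
$$\alpha^{\dim V}\le(\det A_V)^2q^{r(V)}.$$

*Proof.* From $\alpha P\le\mathcal T(P)\le A^{T}PA$ we get $\ker(PA)\subseteq\ker P$. On the other hand, $\operatorname{rank}(PA)\le\operatorname{rank}P$. The two kernels therefore coincide. In particular $A\ker P\subseteq\ker P$, so $V=(\ker P)^\perp$ belongs to $\mathbb V$.

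Write $P=J\bar PJ^{T}$ with $\bar P>0$. Lemma 3(ii) gives $\alpha\bar P\le\mathcal T_V(\bar P)$. Taking determinants and using (7) completes the proof. ∎

We can now identify the optimal rate.

**Theorem 1.** Let

$$\alpha_*=\max_{V\in\mathbb V}\Big[(\det A_V)^2\,q^{r(V)}\Big]^{1/\dim V}. \tag{8}$$

(i) Every $\alpha>\alpha_*$ is achieved by a constant feedback $u(k)=Kx(k)$.

(ii) There are orthonormal initial states $e_1,\dots,e_d$ such that, whatever admissible control is used for each of them,
$$\sum_{i=1}^d\mathbf E\|x(k;e_i)\|^2\ge d\,\alpha_*^k\quad\text{for all }k\ge1.$$
In particular, no $\alpha<\alpha_*$ is achievable.

*Proof.* (i) Apply Lemma 2 to $\mathcal T/\alpha$. Its second alternative is excluded by Lemma 4. Hence there is $P\ge I$ with $\mathcal T(P)=\alpha(P-I)\le\alpha P$. With $K=K_P$, Lemma 3(i) gives
$$\mathbf E\|x(k)\|^2\le\mathbf E\,x(k)^{T}Px(k)\le\|P\|\alpha^k\|x_0\|^2.$$

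(ii) We may assume $\alpha_*>0$. Let $V$ attain (8), let $d=\dim V$, and let $e_1,\dots,e_d$ be the columns of $J$. By (7), the iterates $\mathcal T_V^k(I)$ are positive definite and have determinant $\alpha_*^{kd}$. Applying Lemma 3 backward from time $k$, we obtain
$$\mathbf E\|x(k)\|^2\ge\mathbf E\,x(k)^{T}JJ^{T}x(k)\ge x_0^{T}J\,\mathcal T_V^k(I)J^{T}x_0.$$
Summing over $x_0=e_1,\dots,e_d$ gives the lower bound $\operatorname{tr}\mathcal T_V^k(I)$. By the arithmetic–geometric mean inequality, this trace is at least $d\alpha_*^k$. ∎

**Corollary 1.** System (1) is mean-square stabilizable if and only if $(A,B)$ is stabilizable and
$$q\,M(A,B)^2<1.$$
Otherwise, there is an initial state from which no admissible control gives $\mathbf E\|x(k)\|^2\to0$.

*Proof.* By Theorem 1, it suffices to determine when $\alpha_*<1$. This means that $(\det A_V)^2q^{r(V)}<1$ for all $V\in\mathbb V$. By the Hautus test, the inequalities with $r(V)=0$ hold exactly when $(A,B)$ is stabilizable. Those with $r(V)\ge1$ hold exactly when $qM(A,B)^2<1$. ∎

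The following corollary reduces (6) to a finite maximum over sets of eigenvalues.

**Corollary 2.** Let $(A,B)$ be stabilizable. Suppose that the eigenvalues $a_1,\dots,a_l$ of $A$ outside the closed unit disc are simple, with $l\ge1$. Choose nonzero $w_i$ with $A^{T}w_i=a_iw_i$, and let $r(S)$ be the rank of $\{B^{T}w_i\}_{i\in S}$. Then

$$M(A,B)=\max_{\emptyset\ne S\subseteq\{1,\dots,l\}}\ \prod_{i\in S}|a_i|^{1/r(S)}. \tag{9}$$

If every $\min(l,m)$ of the vectors $B^{T}w_i$ are linearly independent, which holds for almost every $B$, then

$$M(A,B)=\max\Big\{\rho(A),\ \prod_{i=1}^l|a_i|^{1/m}\Big\}. \tag{10}$$

*Proof.* Let $V\in\mathbb V$ satisfy $|\det A_V|>1$. Intersect $V$ with the spectral subspace of $A^{T}$ belonging to $a_1,\dots,a_l$. This does not decrease $|\det A_V|$ or increase $r(V)$, and the rank stays positive by stabilizability. The real invariant subspaces of that spectral subspace correspond to the sets $S$ closed under conjugation. So (9) holds with the maximum restricted to such sets.

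To remove the restriction, let $e^c$ be the unrestricted maximum and put
$$F(S)=\sum_{i\in S}\log|a_i|-c\,r(S).$$
Then $F\le0$. Since rank is submodular and $c>0$, the function $F$ is supermodular. If $S$ is a maximizer, so is its conjugate set $\bar S$, and
$$F(S\cup\bar S)\ge F(S)+F(\bar S)-F(S\cap\bar S)\ge0.$$
Thus $S\cup\bar S$ is also a maximizer, which proves (9).

Under the independence condition, $r(S)=\min(|S|,m)$. Among sets with $|S|\le m$, a singleton is optimal. Among larger sets, the full set is optimal. This gives (10). Finally, the condition fails only on the zero set of finitely many nonzero polynomials in the entries of $B$. ∎

**Remark 2.** If $\operatorname{rank}B=1$, then $r(V)\le1$. If $\operatorname{rank}B=n$, then $r(V)=\dim V$. These two cases recover the two ends of (3). Determinant arguments are familiar in single-input problems. Conditions indexed by subspaces occur in multi-sensor data-rate theorems [16] and in the Brascamp–Lieb inequalities [17]. The additional fact supplied by Lemmas 2 and 4 is that determinants of quotient systems are the only obstructions for (1).

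## IV. The Modified Riccati Equation and Uncertain Gains

### A. The Critical Probability

**Theorem 2.** Let $Q\ge0$, $R>0$, and $0<\lambda<1$, and suppose that $(A,Q^{1/2})$ is detectable. The MARE (2) has a solution in $\mathbb S^{n+}$ if and only if $(A,B)$ is stabilizable and

$$\lambda>\lambda_c:=1-\frac1{M(A,B)^2}. \tag{11}$$

For every such solution $P$, the gain $K=-(R+B^{T}PB)^{-1}B^{T}PA$ makes (1) EMSS when packets are delivered independently with probability $\lambda$.

*Proof.* Let $\vartheta(k)=\gamma(k)\in\{0,1\}$ be i.i.d. with mean $\lambda$, so that $q=1-\lambda$. The right-hand side of (2) is
$$\Phi(P)=Q+qA^{T}PA+\lambda\min_K\big[(A+BK)^{T}P(A+BK)+K^{T}RK\big].$$
The minimum is taken in the semidefinite order and is attained at the stated gain. The map $\Phi$ is monotone and continuous on $\mathbb S^{n+}$.

Suppose that $(A,B)$ is stabilizable and (11) holds. Then $\alpha_*<1$, and the proof of Theorem 1(i) gives $\hat P\ge I$ with $\hat P=I+\mathcal T(\hat P)$. For large $t$,
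$$\Phi(t\hat P)\le t(\hat P-I)+Q+\lambda K_{\hat P}^{T}RK_{\hat P}\le t\hat P.$$
The nondecreasing sequence $\Phi^h(0)$ is therefore bounded by $t\hat P$, and its limit solves (2).

Conversely, let $P\in\mathbb S^{n+}$ solve (2), with associated gain $K$. For $\ell\in\{0,1\}$, define
$$\bar A(\ell)=A+\ell BK,\qquad C(\ell)=\begin{bmatrix}Q^{1/2}\\ \ell R^{1/2}K\end{bmatrix},\qquad U(\ell)=\bar A(\ell)^{T}P\bar A(\ell)+C(\ell)^{T}C(\ell).$$
Then $qU(0)+\lambda U(1)=\Phi(P)=P$, so $U$ satisfies the Lyapunov equation of Lemma 1.

Choose $H_0$ with $\rho(A+H_0Q^{1/2})<1$, and put $H=[\,H_0\ \ -BR^{-1/2}\,]$. Then $\bar A(\ell)+HC(\ell)=A+H_0Q^{1/2}$ for both values of $\ell$. By Lemma 1, the closed loop is EMSS. Corollary 1 now gives stabilizability of $(A,B)$ and (11). ∎

**Remark 3.** The equation that bounds the expected error covariance in [3] is (2) with $(A^{T},C^{T})$ in place of $(A,B)$, where $C$ is the observation matrix. Its critical probability is therefore $1-M(A^{T},C^{T})^{-2}$. The optimal time-varying filter may tolerate more losses [7], [8].

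### B. Application to Time-Varying Gains

Now let $\gamma(k)$ be an arbitrary sequence in $[\gamma_1,\gamma_2]$, where $0<\gamma_1<\gamma_2$. The control $u(k)$ may be any function of $x_0,\gamma(0),\dots,\gamma(k-1)$. Put
$$\delta=\frac{\gamma_2-\gamma_1}{\gamma_2+\gamma_1}.$$

**Theorem 3.** Consider the numbers $\alpha>0$ for which some controller and some $\beta$ guarantee $\|x(k)\|^2\le\beta\alpha^k\|x_0\|^2$ for all $x_0$, all $k$, and all gain sequences. Their infimum is (8) with $q=\delta^2$, and it is approached by constant feedback. In particular, robust exponential stabilization is possible if and only if $(A,B)$ is stabilizable and $\delta M(A,B)<1$.

*Proof.* Let the gains be i.i.d., taking the values $\gamma_1$ and $\gamma_2$ with probabilities $\gamma_2/(\gamma_1+\gamma_2)$ and $\gamma_1/(\gamma_1+\gamma_2)$. Their mean is $2\gamma_1\gamma_2/(\gamma_1+\gamma_2)$ and their second moment is $\gamma_1\gamma_2$. Hence $q=\delta^2$, and Theorem 1(ii) gives the lower bound.

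For $\alpha>\alpha_*$, take $P\ge I$ with $\mathcal T(P)\le\alpha P$, and set
$$K=-\frac2{\gamma_1+\gamma_2}(B^{T}PB)^{\dagger}B^{T}PA.$$
Any $\gamma\in[\gamma_1,\gamma_2]$ can be written as $\gamma=(1+\zeta)(\gamma_1+\gamma_2)/2$ with $|\zeta|\le\delta$. Then
$$(A+\gamma BK)^{T}P(A+\gamma BK)=A^{T}\big[\Pi(P)+\zeta^2(P-\Pi(P))\big]A\le\mathcal T(P)\le\alpha P.$$
So the rate $\alpha$ is guaranteed. The last assertion follows as in Corollary 1. ∎

**Remark 4.** For one input, this is the sector bound for quadratic stabilization in [18]. For a scalar plant, it is the zero-error control capacity of [19]. Theorem 3 covers any number of inputs with a common gain. It also shows that nonlinear controllers and nonquadratic Lyapunov functions cannot enlarge the margin.

## V. Markov Losses on a Borel Space

### A. Reduction to the Delivery Times

Let $\Theta_1\subseteq\Theta$ be the Borel set of delivering states, and let $\gamma(k)$ be the indicator of $\{\vartheta(k)\in\Theta_1\}$.

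**Assumption 1.** (i) There is a probability measure $\nu$ such that $\mathbb G(\ell,\cdot)=\nu$ for all $\ell\in\Theta_1$, and $\vartheta(0)$ has law $\nu$.

(ii) The time $\tau=1+\min\{k\ge0:\vartheta(k)\in\Theta_1\}$ is almost surely finite. Its generating function
$$f(z)=\sum_{j\ge1}p_jz^j,\qquad p_j=\mathbb P(\tau=j),$$
has radius of convergence $z_0\in(1,\infty]$.

Apart from (ii), the states in which packets are lost and the transitions out of them are arbitrary.

When $\rho(A)^2<z_0$, define the positive operator
$$\mathcal L(W)=\sum_{j\ge1}p_j(A^{T})^jWA^j.$$
We call $W\in\mathbb S^{n+}$ an *obstruction* if
$$W\ne0,\qquad WB=0,\qquad \mathcal L(W)\ge W.$$

**Proposition 1.** Under Assumption 1, system (1) is mean-square stabilizable if and only if $\rho(A)^2<z_0$ and there is no obstruction. In that case, there is $P\ge I$ with $P=I+\mathcal L(\Pi(P))$, and the constant gain $K=-(B^{T}PB)^{\dagger}B^{T}PA$ is stabilizing.

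*Proof.* Set $\sigma_0=0$ and $\sigma_{j+1}=1+\min\{k\ge\sigma_j:\vartheta(k)\in\Theta_1\}$. Let $\tau_j=\sigma_{j+1}-\sigma_j$ and $y_j=x(\sigma_j)$. By the strong Markov property, $\tau_j$ has the law of $\tau$ and is independent of $\mathfrak F_{\sigma_j-1}$. Both $\sigma_j$ and $y_j$ are $\mathfrak F_{\sigma_j-1}$-measurable. Moreover,

$$x(\sigma_j+i)=A^iy_j\quad(0\le i<\tau_j),\qquad y_{j+1}=A^{\tau_j}y_j+Bu(\sigma_{j+1}-1). \tag{12}$$

*Necessity.* Let $\alpha<1$ be achievable. By (12),
$$\mathbb P(\tau>k)\,\rho(A)^{2k}\le\mathbb P(\tau>k)\|A^k\|^2\le\beta\alpha^k.$$
Hence $z_0>\rho(A)^2$. If $W$ is an obstruction, then (12) gives, for every admissible control,
$$\mathbf E\,y_{j+1}^{T}Wy_{j+1}=\mathbf E\,y_j^{T}\mathcal L(W)y_j\ge\mathbf E\,y_j^{T}Wy_j.$$
For $x_0\notin\ker W$, this contradicts $\sum_j\mathbf E\|y_j\|^2\le\sum_k\mathbf E\|x(k)\|^2<\infty$.

*Sufficiency.* The map $\mathcal L\circ\Pi$ is regular, its upper semicontinuity following from the reverse Fatou lemma. If a nonzero $P\in\mathbb S^{n+}$ satisfied $P\le\mathcal L(\Pi(P))$, then $\Pi(P)$ would be an obstruction. So Lemma 2 gives $P\ge I$ with $P=I+\mathcal L(\Pi(P))$.

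The stated gain satisfies $(A+BK)^{T}P(A+BK)=A^{T}\Pi(P)A$. Choose $s>1$ so close to one that $s\max\{1,\rho(A)^2\}<z_0$ and
$$\sum_jp_js^j(A^{T})^j\Pi(P)A^j\le P-\tfrac12I.$$
In closed loop,
$$\mathbf E\,s^{\sigma_{j+1}}y_{j+1}^{T}Py_{j+1}\le\mathbf E\,s^{\sigma_j}y_j^{T}Py_j-\tfrac12\mathbf E\,s^{\sigma_j}\|y_j\|^2.$$
Summing over $j$ and using (12), we get
$$\sum_ks^k\mathbf E\|x(k)\|^2\le c\sum_j\mathbf E\,s^{\sigma_j}\|y_j\|^2\le2c\,x_0^{T}Px_0,$$
where $c=\sum_{i\ge0}s^i\,\mathbb P(\tau>i)\|A^i\|^2<\infty$. Thus the rate $1/s$ is achieved. ∎

### B. An Explicit Criterion for Single-Input Plants

Let $B=b\in\mathbb R^n$. Choose real coordinates in which
$$A=\operatorname{diag}(A_u,A_c),\qquad b=(b_u^{T},b_c^{T})^{T},$$
where the eigenvalues of $A_u$ have modulus greater than one and those of $A_c$ have modulus at most one.

**Theorem 4.** Under Assumption 1, system (1) is mean-square stabilizable if and only if the following three conditions hold:

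(i) $(A,b)$ is stabilizable and $\rho(A)^2<z_0$;

(ii) $f(a_1\bar a_2)\ne1$ for all distinct eigenvalues $a_1,a_2$ of $A$ with $|a_1|,|a_2|\ge1$;

(iii) the solution $X$ of

$$\sum_{j\ge1}p_jA_u^jX(A_u^{T})^j-X=b_ub_u^{T} \tag{13}$$

is positive definite. This condition is void if the block $A_u$ is absent.

*Proof.* The linear operator on the left of (13) has eigenvalues $f(a_1\bar a_2)-1$, where $a_1,a_2$ range over the spectrum of $A_u$. Since $f(|a|^2)>1$ for $|a|>1$, it is invertible under (i) and (ii). So (13) then has a unique solution.

*Necessity of (i) and (ii).* The radius condition is part of Proposition 1. An uncontrollable mode of modulus at least one cannot decay, so (i) holds.

Suppose that (ii) fails for $a_1,a_2$. By the Hautus test, we can choose $w_i$ with $A^{T}w_i=a_iw_i$ and $b^{T}w_i=1$. Put $W=(w_1-w_2)(w_1-w_2)^*$. Then $W\ne0$, $Wb=0$, and
$$\mathcal L(W)-W=\sum_{i=1}^2\big(f(|a_i|^2)-1\big)w_iw_i^*\ge0.$$
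The real part of $W$ is an obstruction, contrary to Proposition 1.

*Necessity of (iii).* An obstruction $W_u$ for $(A_u,b_u)$ would give the obstruction $\operatorname{diag}(W_u,0)$ for $(A,b)$. We may therefore assume in this step that $(A,b)=(A_u,b_u)$. This pair is controllable. Proposition 1 provides $\hat P\ge I$ with $\hat P=I+\mathcal L(\Pi(\hat P))$.

Introduce
$$\Pi_1(P)=P-\frac{Pbb^{T}P}{1+b^{T}Pb},\qquad \Psi=\mathcal L\circ\Pi_1.$$
We have $x^{T}\Pi_1(P)x=\min_u\{(x+bu)^{T}P(x+bu)+u^2\}$, so $\Psi$ is monotone and continuous. Also, $\Pi_1(P)\ge P/(1+b^{T}Pb)$ by the Cauchy–Schwarz inequality.

We construct a positive definite fixed point of $\Psi$ by a decreasing iteration, in the manner of the maximal solution in [12, Theorem 4]. Let $L=(b^{T}\hat Pb)^{-1}b^{T}\hat P$. Taking $u=-Lx$ in the minimum shows that, for large $t$,
$$\Psi(t\hat P)\le t(\hat P-I)+\mathcal L(L^{T}L)\le t\hat P.$$
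Since $\rho(A^{-1})<1$, there are $Y>0$ and $\eta>0$ with $A^{T}YA\ge(1+\eta)Y$. Rescale $Y$ so that $b^{T}Yb\le\eta$ and $Y\le t\hat P$. Then
$$\Psi(Y)\ge\mathcal L(Y)/(1+\eta)\ge Y.$$
The sequence $\Psi^h(t\hat P)$ is thus nonincreasing and bounded below by $Y$. Its limit $P$ satisfies $P=\Psi(P)>0$.

Put $W=\Pi_1(P)>0$ and $v=Pb/\sqrt{1+b^{T}Pb}$. Then

$$\mathcal L(W)-W=vv^{T}. \tag{14}$$

If $Ae=ae$ with $e\ne0$, then (14) gives $|v^{T}e|^2=(f(|a|^2)-1)e^*We>0$. Hence $(A^{T},v)$ is controllable.

Two controllable single-input pairs with the same characteristic polynomial are similar. So there is an invertible real $S$ with $SA^{T}=AS$ and $Sv=b$. By (14), the positive definite matrix $X=SWS^{T}$ solves (13).

*Sufficiency.* Assume (i)–(iii). Suppose that $W$ is an obstruction, and put $Z=\mathcal L(W)-W\ge0$.

We first show that $W$ vanishes on the spectral subspace $\mathcal C\subseteq\mathbb C^n$ of $A_c$. Let
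$$\mathcal N=\{x\in\mathbb C^n:WA^jx=0\text{ for all }j\ge0\}.$$
This subspace is $A$-invariant. If $\mathcal C\not\subseteq\mathcal N$, then $A$ has an eigenvector on the quotient $\mathcal C/(\mathcal C\cap\mathcal N)$. That is, there are $e\notin\mathcal N$ and an eigenvalue $a$ of $A$ with $|a|\le1$ and $Ae-ae\in\mathcal N$. It follows that $WA^je=a^jWe$ for all $j$, and therefore
$$e^*Ze=\big(f(|a|^2)-1\big)e^*We,\qquad Ze=\big(f(aA^{T})-I\big)We.$$

If $|a|<1$, the first identity and $Z\ge0$ force $We=0$.

If $|a|=1$, they force $Ze=0$. Write $f(z)-1=(z-1)g(z)$, where $g(z)=\sum_{k\ge0}\mathbb P(\tau>k)z^k$. The eigenvalues of $g(aA^{T})$ are the numbers $g(a\bar a_2)$, where $a_2$ ranges over the spectrum of $A$. None of them is zero:

- for $|a_2|<1$, because $|f(a\bar a_2)|<1$;
- for $|a_2|\ge1$ and $a_2\ne a$, by (ii);
- for $a_2=a$, because $g(1)=\mathbf E\tau>0$.

Hence $Ze=0$ implies $A^{T}We=\bar a\,We$. Since $b^{T}We=0$, the Hautus test gives $We=0$.

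In both cases $e\in\mathcal N$, which is a contradiction. Thus $W=\operatorname{diag}(W_u,0)$, with $W_ub_u=0$. If $A_u$ is absent, this already gives $W=0$.

Otherwise, let $Z_u\ge0$ be the upper left block of $Z$. By (13),
$$\operatorname{tr}(Z_uX)=b_u^{T}W_ub_u=0.$$
Since $X>0$, we get $Z_u=0$. The map $W_u\mapsto Z_u$ is the adjoint of the invertible operator in (13), so $W_u=0$. There is therefore no obstruction, and Proposition 1 completes the proof. ∎

**Corollary 3.** Assume (i) and (ii) of Theorem 4, and let $A_u$ have simple eigenvalues $a_1,\dots,a_l$. Then (1) is mean-square stabilizable if and only if

$$\left[\frac1{f(a_i\bar a_j)-1}\right]_{i,j=1}^l>0. \tag{15}$$

For the Gilbert–Elliott channel, let $p_{00}\in(0,1)$ be the probability that a loss follows a loss, and $p_{11}\in[0,1)$ the probability that a delivery follows a delivery. Then $z_0=1/p_{00}$ and

$$\frac1{f(z)-1}=\frac{1-p_{00}z}{(z-1)(1-\kappa z)},\qquad\kappa=p_{00}+p_{11}-1. \tag{16}$$

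*Proof.* In an eigenbasis of $A_u$, the solution of (13) has entries $b_i\bar b_j/(f(a_i\bar a_j)-1)$. All the coordinates $b_i$ of $b_u$ are nonzero by stabilizability, so this matrix is congruent to (15).

For the Gilbert–Elliott channel,
$$f(z)=p_{11}z+\frac{(1-p_{11})(1-p_{00})z^2}{1-p_{00}z},$$
which gives (16). ∎

**Remark 5.** Passing to the delivery times is a known reduction [9]. The step that makes the criterion explicit is the similarity between $(A^{T},v)$ and $(A,b)$, which converts the nonlinear fixed-point equation into the linear equation (13).

As a check, take $\kappa=0$, so that the losses are independent with $q=p_{00}$. The matrix (15) is then $(1-q)\Gamma-q\mathbf 1\mathbf 1^{T}$, where $\Gamma=[1/(a_i\bar a_j-1)]>0$. Since $\det(\Gamma+\mathbf 1\mathbf 1^{T})=\prod_i|a_i|^2\det\Gamma$, condition (15) becomes $q\prod_i|a_i|^2<1$. This agrees with Corollary 1.

## VI. Numerical Examples

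**Example 1.** Let $A=\operatorname{diag}(1.3,1.4,1.5)$, and consider
$$B_1=\begin{bmatrix}1&0\\0&1\\1&1\end{bmatrix},\qquad B_2=\begin{bmatrix}1&0\\1&0\\0&1\end{bmatrix}.$$
For both input matrices, (3) only places $\lambda_c$ between about $0.556$ and $0.866$. Corollary 2 and Theorem 2 give the exact values.

| Input matrix | Maximizing set in (9) | $M(A,B)^2$ | $\lambda_c$ |
|---|---|---|---|
| $B_1$ | $\{1,2,3\}$ | $2.73$ | $0.6337$ |
| $B_2$ | $\{1,2\}$ | $3.3124$ | $0.6981$ |

With $B_1$, the two inputs share the total instability equally. With $B_2$, the first two modes must be handled through a single input.

**Example 2.** Formula (8) can be checked by hand in the following case. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and let $a>1$. Take $Ae_1=ae_2$, $Ae_2=ae_3$, $Ae_3=ae_1$, and $B=[\,e_1\ e_2\,]$. Then
$$\mathcal T(\operatorname{diag}(t_1,t_2,t_3))=a^2\operatorname{diag}(qt_2,\ t_3,\ qt_1).$$
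So $\mathcal T^3(I)=a^6q^2I$, and the optimal rate is $a^2q^{2/3}$. This is the value of (8), attained at $V=\mathbb R^3$. The critical loss probability $a^{-3}$ lies strictly between the values $a^{-6}$ and $a^{-2}$ given by (3).

**Example 3.** Consider a Gilbert–Elliott channel with $p_{00}=0.5$ and $p_{11}=0.9$, and let $b=(1,1)^{T}$. Take $A_\pm=\operatorname{diag}(1.2,\pm1.3)$. Conditions (i) and (ii) of Theorem 4 hold for both plants. To four decimals, the matrices (15) for $A_+$ and $A_-$ are
$$\begin{bmatrix}1.5009&1.0448\\1.0448&0.6933\end{bmatrix},\qquad\begin{bmatrix}1.5009&-0.4281\\-0.4281&0.6933\end{bmatrix}.$$
Their determinants are about $-0.051$ and $0.857$. Thus $A_-$ is mean-square stabilizable and $A_+$ is not. Under Markov losses, no criterion based only on the moduli of the eigenvalues can be exact, even for one input.

## VII. Conclusion

The optimal mean-square rate over a memoryless channel has been determined for every linear plant. The critical probability of the MARE is $1-M(A,B)^{-2}$, where $\log M(A,B)$ is the largest instability per available input among the quotient systems. The same quantity gives the exact margin for a common time-varying gain. For regenerative Markov losses on a Borel space, single-input stabilizability has been reduced to spectral conditions and the positivity of the solution of one linear equation.

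For multi-input plants under such losses, Proposition 1 is an exact test, but we do not obtain a closed formula. Channels that do not regenerate at deliveries, and independent losses on separate inputs, are not covered.
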